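\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\begin{center}
{\Large\bf The range of validity of the pressure--slope law\\ in frictionless elastic contact}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A rigid periodic surface is pressed without friction into an elastic half-space. Exact solutions and simulations by M\"user and by Zhou and M\"user suggest that, at light loads, the mean contact pressure is a nearly universal multiple of the root mean square slope measured over the contact set. For which surfaces does this law hold up to absolute constants? We prove it, with explicit constants, for every stationary random surface with a log-concave distribution. This includes Gaussian surfaces of any spectrum and any anisotropy. For general surfaces the law fails in both directions: the $L^r$ mean of the slope over the contact set controls the mean pressure from above if and only if $r>2$, and from below if and only if $r<1$. It becomes true for {\it all\/} surfaces when the averages are weighted by the pressure. The main tools are two lower bounds for the Riesz transform of a nonnegative function on its own support.

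\vskip.2cm {\sl Subject classification}: 74M15, 31B15, 42B20, 60G60.

\vskip.1cm {\sl Key words:} contact area, minimal energy problem, Riesz transform, log-concave random field
\end{abstract}

\section{Introduction}\label{sec:intr}

Two rough bodies touch on a small part of their apparent contact area. Since the work of Archard~\cite{Ar} and of Greenwood and Williamson~\cite{GW}, the proportionality of this part to the load has been a standard explanation of the laws of dry friction. For isotropic Gaussian roughness, the asperity model of Bush, Gibson and Thomas~\cite{BGT} and the diffusion model of Persson~\cite{P} both predict that, at light loads,
\[
A\approx\kappa\,\frac{\bar p}{E^*\sigma}.
\]
Here $A$ is the fraction of the area in contact, $\bar p$ the load per unit apparent area, $E^*$ the contact modulus, and $\sigma$ the root mean square slope of the surface. The two models give $\kappa=\sqrt{2\pi}$ and $\kappa=\sqrt{8/\pi}$, respectively, and simulations give values near~$2$ (see \cite{HPMR,YAM}).

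No such formula can hold for general surfaces, since deepening the valleys changes $\sigma$ and leaves the contact as it was. M\"user~\cite{M} replaced $\sigma$ by the root mean square slope {\it over the contact set}, and showed that the formula then applies also to single axisymmetric indenters, with $\kappa=3\pi/\sqrt{32}$ for Hertzian contact. Line contacts were studied in the same way in~\cite{DKIN}. Zhou and M\"user~\cite{ZM} tested the modified law on isotropic, anisotropic and non-Gaussian random surfaces, and found a coefficient close to~$1.8$. We call it the {\it pressure--slope law}. To our knowledge it has rested on special solutions and on computation, and it has not been known whether its coefficient stays between two positive absolute constants, even for Gaussian surfaces.

In this paper we answer that question, both for arbitrary surfaces and for a class of random surfaces containing the Gaussian ones.

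Let $\T=\R^d/\mathbb Z^d$. The physical case is $d=2$, while $d=1$ describes line contact. The indenter is the graph of a function $h\in C^2(\T)$.\footnote{The period is immaterial. Passing from an $L$-periodic $h$ to $L^{-1}h(L\,\cdot)$ preserves slopes, pressures and area fractions, so all our estimates are uniform in the size of the system.} We measure pressure in units of $E^*/2$ and write $\Lambda:=(-\Delta)^{1/2}$. Given $\bar p>0$, the normal {\it displacement\/}~$u$ and the {\it pressure\/}~$p$ are determined by
\begin{equation}\label{contact}
p=\bar p+\Lambda u,\qquad p\geqslant0,\qquad u\geqslant h,\qquad p\,(u-h)=0
\end{equation}
(see~\cite{J}). Equivalently, $p$ minimizes the Gauss functional for the kernel of $\Lambda^{-1}$ and the external field~$-h$ among nonnegative densities of mass~$\bar p$ (cf.~\cite{KR}). The {\it contact set}, its {\it area}, the {\it mean contact pressure\/} and the {\it mean contact slopes\/} are
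\begin{equation}\label{defs}
F:=\{u=h\},\quad A:=|F|,\quad m:=\frac{\bar p}{A},\quad
g_r:=\Bigl(\frac1A\int_F|\nabla h|^r\Bigr)^{1/r},\quad 0<r<\infty.
\end{equation}
The coefficient of the pressure--slope law is $\kappa=2g_2/m$. As $m=\bar p$ in full contact, the natural form of the law for all loads is that $m$ is comparable to $\bar p+g_2$.

The main difficulty is to bound the pressure from above. By Plancherel's theorem,
\begin{equation}\label{planch}
\int_\T p^2-\bar p^{\,2}=\int_\T|\nabla u|^2,
\end{equation}
but $\nabla u$ agrees with $\nabla h$ only on~$F$, which is small and has no known geometry. Since $\nabla u$ is the Riesz transform $Rp$ of~$p$, one needs a lower bound for $Rp$ on the support of~$p$ that does not depend on this support. We prove two such bounds. For $d=2$ the first one reads
\begin{equation}\label{intro:cubic}
2\int_\T p\,|\nabla h|^2\ \leqslant\ \int_\T p^3-\bar p^{\,3}\ \leqslant\ 5\int_\T p\,|\nabla h|^2,
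\end{equation}
for every surface and every load (Theorem~\ref{th:cubic}). This is the pressure--slope law with both averages weighted by the pressure. The second one gives $m\leqslant C_r(\bar p+g_r)$ for all $r>2$. The exponent $2$ is exactly where this estimate ceases to hold, and $\kappa$ can be arbitrarily small or arbitrarily large (Theorem~\ref{th:range}).

For stationary random surfaces with a log-concave distribution, on the other hand, the unweighted law is true (Theorem~\ref{th:random}). The following special case shows what is obtained.

\begin{example}\label{ex:intro}
Let $d=2$ and let $h$ be a centred stationary Gaussian field with values in $C^2(\T)$. Nothing else is assumed about its spectrum. Put
\begin{equation}\label{bold}
\mathbf A:=\E\,|F|,\qquad \mathbf m:=\frac{\bar p}{\mathbf A},\qquad
\mathbf g^2:=\frac1{\mathbf A}\,\E\int_F|\nabla h|^2.
\end{equation}

\begin{proposition}\label{pr:intro}
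At every load, the coefficient $\kappa=2\mathbf g/\mathbf m$ satisfies
\[
0.55\,\sqrt{1-\mathbf A^2}\ \leqslant\ \kappa\ \leqslant\ 2.83 .
\]
\end{proposition}
\end{example}

These constants are not claimed to be optimal, and we do not derive the empirical value~$1.8$.

Two known ideas enter the proofs. For $d=1$, the analogue of~(\ref{intro:cubic}) is a classical identity for the Hilbert transform, familiar from free Fisher information~\cite{V}, which comes from cubing an analytic function. For $d\geqslant2$ we replace analyticity by a one-sided bound on the Hessian of the harmonic extension, combined with the divergence structure of the Newton tensors (cf.~\cite{Re}). For general $r>2$ we adapt the method of an extremal submeasure and a maximum principle. It was introduced by Eiderman, Nazarov and Volberg~\cite{ENV} for Riesz transforms of fractional dimension; see also~\cite{JNV}.

Section~\ref{sec:prel} fixes notation and recalls some standard facts. Section~\ref{sec:aux} contains the analytic lemmas, and Section~\ref{sec:contact} the basic properties of problem~(\ref{contact}). The main results are stated and illustrated in Section~\ref{sec:main}, and proved in Sections~\ref{proof:cubic}--\ref{proof:gauss}.

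\section{Preliminaries}\label{sec:prel}

Functions on $\T$ are identified with periodic functions on~$\R^d$. We write $\bar f:=\int_\T f$ and $f_+:=\max(f,0)$, and $\|\cdot\|_r$ is the norm of $L^r(\T)$.

\subsection{The operators $\Lambda$ and $R$}

The operator $\Lambda$ and the vector Riesz transform $R=\nabla\Lambda^{-1}$ have the multipliers $2\pi|k|$ and $ik/|k|$, $k\in\mathbb Z^d\setminus\{0\}$, and annihilate constants. The adjoint of $R$ is $R^*v=-\sum_jR_jv_j$, and $R^*Rf=f-\bar f$. The Poisson semigroup $P_t=e^{-t\Lambda}$ is given by
\begin{equation}\label{poisson}
P_tf(x)=c_d\int_{\R^d}\frac{t\,f(x+y)}{(t^2+|y|^2)^{(d+1)/2}}\,dy .
\end{equation}
Put $J(y):=c_d|y|^{-d-1}$. If $f$ is continuous on $\T$ and of class $C^2$ near~$x$, then
\begin{equation}\label{pv}
\Lambda f(x)={\rm p.v.}\int_{\R^d}\bigl[f(x)-f(x+y)\bigr]J(y)\,dy .
\end{equation}
For $f\in H^1(\T)$, the positivity of $J$ gives
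\begin{equation}\label{markov}
\int_\T f_+\Lambda f\geqslant\int_\T f_+\Lambda f_+\geqslant0,
\end{equation}
and the middle term vanishes only if $f_+$ is constant.

\begin{lemma}[see \cite{CZ,St}]\label{l:CZ}
The operators $R$ and $R^*$ are bounded on $L^r(\T)$ for $1<r<\infty$. Moreover, $|\{|Rf|>\lambda\}|\leqslant C_d\,\lambda^{-1}\|f\|_1$ for all $\lambda>0$.
\end{lemma}

The Riesz transform on $\R^d$ will be denoted by~$\mathcal R$.

\begin{lemma}\label{l:scale}
Let $f\in C_c^\infty(\R^d)$. For small $\eta>0$, let $p_\eta$ be the periodic function equal to $f(x/\eta)$ on $[-\frac12,\frac12]^d$. Then $(Rp_\eta)(\eta x)\to\mathcal Rf(x)$ locally uniformly as $\eta\to0$.
\end{lemma}

\begin{proof}
We have $(Rp_\eta)(\eta x)=\eta^d\sum_{k\ne0}i\frac{k}{|k|}\hat f(\eta k)e^{2\pi i\eta k\cdot x}$. This is a Riemann sum for the Fourier integral of $\mathcal Rf$, whose integrand is bounded, rapidly decreasing, and continuous away from the origin.
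\end{proof}

\subsection{Log-concave measures}

\begin{definition}
A Borel probability measure $\nu$ on a separable Banach space is {\it log-concave\/} if
\[
\nu\bigl((1-t)B_0+tB_1\bigr)\geqslant\nu(B_0)^{1-t}\nu(B_1)^t
\]
for all compact sets $B_0,B_1$ and all $t\in(0,1)$.
\end{definition}

By inner regularity, the inequality extends to Borel sets $B_0,B_1$, with any Borel set containing $(1-t)B_0+tB_1$ on the left. Log-concavity is preserved by continuous linear maps and by conditioning on a closed convex set of positive measure. We also use three classical facts. Gaussian measures are log-concave~\cite{Bo1}. A log-concave measure on $\R$ is a point mass or has a log-concave density~\cite{Bo2}. The convolution of two log-concave measures on $\R$ is log-concave~\cite{Pr}.

The next lemma is a version of well-known moment comparisons (cf.~\cite{BMP}).

\begin{lemma}\label{l:mom}
Let $\nu$ be log-concave and carried by a closed convex set~$K$.
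\begin{itemize}
\item[\rm(i)] If $\Pi:K\to[-\infty,\infty)$ is Borel, concave and nonnegative $\nu$-a.e., then all its moments are finite, and $\E_\nu\Pi^2\leqslant2(\E_\nu\Pi)^2$.
\item[\rm(ii)] If $\xi$ is a continuous linear map into $\R^d$, then $\E_\nu|\xi|^3\leqslant4(\E_\nu|\xi|^2)^{3/2}<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V\geqslant0$ be a random variable, not a.s.\ zero, whose tail $S(t):=\PP(V\geqslant t)$ is log-concave on $[0,\infty)$. Then $S$ decays exponentially. For $k\in\{1,2\}$, choose $b>0$ with $\E V^k=k!\,b^k$, that is,
\[
\int_0^\infty t^{k-1}\bigl(S(t)-e^{-t/b}\bigr)\,dt=0 .
\]
The function $\log S(t)+t/b$ is concave and vanishes at~$0$. Hence there is $t_0<\infty$ such that $S(t)-e^{-t/b}$ is nonnegative for $t<t_0$ and nonpositive for $t>t_0$. It follows that $\int_0^\infty t^{k-1}(t^k-t_0^k)(S(t)-e^{-t/b})\,dt\leqslant0$, so $\E V^{2k}\leqslant(2k)!\,b^{2k}$. Thus
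\begin{equation}\label{ifr}
\E V^2\leqslant2(\E V)^2,\qquad \E V^4\leqslant6(\E V^2)^2 .
\end{equation}
The tail of $\Pi$ is log-concave by the definition of log-concavity, which proves~(i).

For (ii), let a coordinate $\xi_j$ have mean $a$, variance $v>0$ and fourth central moment~$\mu$, and let $\xi_j'$ be an independent copy of it. The difference $\xi_j-\xi'_j$ has an even log-concave density, so (\ref{ifr}) applies to its absolute value and gives $2\mu+6v^2\leqslant24v^2$. Hence $\mu\leqslant9v^2$ and
\[
(\E_\nu\xi_j^4)^{1/4}\leqslant|a|+\sqrt{3v}\leqslant2(a^2+v)^{1/2},
\]
which is also true if $v=0$. Summing the squares over $j$ and using Minkowski's inequality, we get $(\E_\nu|\xi|^4)^{1/2}\leqslant4\,\E_\nu|\xi|^2$. Now (ii) follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Auxiliary results on the Riesz transform}\label{sec:aux}

\subsection{The Hessian of the harmonic extension}\label{sec:hess}

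In this subsection $p\in C^\infty(\T)$ is nonnegative. On $\T\times[0,\infty)$, with coordinates $(x,t)$, define
\[
P(x,t):=P_tp(x),\qquad U(x,t):=P_t\Lambda^{-1}(p-\bar p)(x)-\bar p\,t,\qquad H:=D^2U .
\]
Here $\nabla$, $D^2$, $\Delta$ and $\dv$ act in all $d+1$ variables unless they carry the subscript~$x$. Let $e$ be the unit vector of the $t$-axis, and let $|H|^2:=\tr H^2$. The functions $P$ and $U$ are harmonic, and
\begin{equation}\label{basic}
\tr H=0,\qquad \partial_tU=-P,\qquad \nabla P=-He,\qquad \nabla U(\cdot,0)=(Rp,-p).
\end{equation}
The function $U+\bar p\,t$ and all its derivatives decay exponentially as $t\to\infty$.

\begin{lemma}\label{l:harnack}
For $t>0$, the matrix $H+t^{-1}P\,\Id$ is positive semidefinite.
\end{lemma}

\begin{proof}
For $z=(y,t)$ let $V(z):=c_d\,z/|z|^{d+1}$. This is a gradient field whose last component is the Poisson kernel. Hence $\partial_t(DV)$ is the Hessian of the Poisson kernel. Put
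\[
\widetilde H(x,t):=-\int_{\R^d}DV(x-y,t)\,p(y)\,dy .
\]
The integral converges absolutely and is $O(1/t)$. Moreover, $\partial_t\widetilde H=-D^2P=\partial_tH$. Both matrices tend to zero as $t\to\infty$, so $\widetilde H=H$. Since
\[
-DV(z)=c_d(d+1)\frac{z\otimes z}{|z|^{d+3}}-\frac{c_d}{|z|^{d+1}}\,\Id
\]
and $p\geqslant0$, the lemma follows from~(\ref{poisson}).
\end{proof}

\begin{lemma}\label{l:matrix}
At every point with $t>0$,
\begin{equation}\label{pointwise}
|H|^2\geqslant\frac{d+1}{d}\,|\nabla P|^2,\qquad
\tr H^3+\frac Pt\,|H|^2\geqslant\frac1d\,\frac Pt\,|H|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_0,\dots,\mu_d$ be the eigenvalues of~$H$. Their sum is zero, so $\mu_i^2\leqslant d(|H|^2-\mu_i^2)$, that is, $(d+1)\mu_i^2\leqslant d|H|^2$. With~(\ref{basic}), this gives the first inequality.

Let $-a$ be the least eigenvalue. Then $0\leqslant a\leqslant P/t$ by Lemma~\ref{l:harnack}, and
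\begin{align*}
0\leqslant\sum_i(\mu_i+a)\Bigl(\mu_i-\frac ad\Bigr)^2
&=\tr H^3+\Bigl(1-\frac2d\Bigr)a|H|^2+\frac{(d+1)a^3}{d^2}\\
&\leqslant\tr H^3+\Bigl(1-\frac1d\Bigr)a|H|^2 .
\end{align*}
Replacing $a$ by $P/t$ in the last term gives the second inequality.
\end{proof}

Below, double integrals are over $\T\times(0,\infty)$. Set
\[
X:=\iint tP|H|^2,\qquad Y:=\iint tP|\nabla P|^2,\qquad Z:=\iint t^2\tr H^3 .
\]

\begin{lemma}\label{l:ident}
We have
\begin{equation}\label{ident}
\int_\T p^3-\bar p^{\,3}=6Y,\qquad \int_\T p\,|Rp|^2=6Y-2X=X+Z .
\end{equation}
\end{lemma}

\begin{proof}
If a smooth function $\Psi$ tends to a constant $\Psi_\infty$ as $t\to\infty$, exponentially fast in~$C^2$, then integration by parts gives
\begin{equation}\label{green}
\int_\T\Psi(x,0)\,dx-\Psi_\infty=\iint t\,\Delta\Psi .
\end{equation}
The choice $\Psi=P^3$ gives the first identity.

Let $N:=H^2-\frac12|H|^2\,\Id$. The columns of $N$ are divergence free, because $\Delta U=0$ and therefore
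\[
\sum_{j,k}\partial_j(U_{ik}U_{kj})=\sum_{j,k}U_{ijk}U_{kj}=\tfrac12\,\partial_i|H|^2 .
\]
Put $S:=\iint t\,Ne\cdot\nabla U$. By (\ref{basic}),
\[
\Delta\bigl(P|\nabla U|^2\bigr)=2P|H|^2-4H^2e\cdot\nabla U=4P|H|^2-4Ne\cdot\nabla U .
\]
Hence (\ref{green}) with $\Psi=P|\nabla U|^2$ yields
\begin{equation}\label{id1}
\int_\T p\,|Rp|^2+6Y=4X-4S .
\end{equation}
Next, $\dv(N\nabla U)=\tr(NH)=\tr H^3$, so that
\begin{equation}\label{id2}
Z=\iint t^2\dv(N\nabla U)=-2S .
\end{equation}

It remains to compute $S$. Using $\partial_t^2U=-\Delta_xU$, we find
\begin{equation}\label{n}
n:=Ne\cdot e=|\nabla P|^2-\tfrac12|H|^2=\tfrac12\bigl[(\Delta_xU)^2-|D_x^2U|^2\bigr].
\end{equation}
The trilinear form
\[
B(f_1,f_2,f_3):=\int_\T f_1\bigl[\Delta_xf_2\,\Delta_xf_3-\tr(D_x^2f_2\,D_x^2f_3)\bigr]\,dx
\]
is symmetric in its three arguments. Indeed, on frequencies with $k_1+k_2+k_3=0$ its symbol is a constant multiple of $|k_2|^2|k_3|^2-(k_2\cdot k_3)^2$, which is four times the squared area of the triangle with sides $k_1,k_2,k_3$. Therefore the function $\varphi(t):=\int_\T Un\,dx=\frac12B(U,U,U)$ satisfies
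\[
\varphi'(t)=\tfrac32B(\partial_tU,U,U)=-3\int_\T Pn\,dx .
\]
Since $Ne\cdot\nabla U=\dv(UNe)$, two integrations by parts and (\ref{n}) give
\[
S=-\int_0^\infty\varphi\,dt=\int_0^\infty t\varphi'\,dt=-3\iint tPn=\tfrac32X-3Y .
\]
Substituting this into (\ref{id1}) and (\ref{id2}), we obtain $\int_\T p|Rp|^2=6Y-2X$ and $Z=6Y-3X$.
\end{proof}

\subsection{A regularized transform and a maximum principle}\label{sec:max}

For $\varepsilon>0$ put
\[
K_\varepsilon:=(1+\varepsilon\Lambda)^{-1}=\int_0^\infty e^{-t}P_{\varepsilon t}\,dt,\qquad R_\varepsilon:=RK_\varepsilon .
\]
The operator $K_\varepsilon$ is a contraction on every $L^r(\T)$, $r\geqslant1$. Thus Lemma~\ref{l:CZ} holds for $R_\varepsilon$ and $R_\varepsilon^*$ uniformly in~$\varepsilon$. If $1<r<\infty$ and $f\in L^r$, then $R_\varepsilon f\to Rf$ in $L^r$ as $\varepsilon\to0$.

Since $\partial_jR_\varepsilon=\varepsilon^{-1}R_jR(1-K_\varepsilon)$, the operators $R_\varepsilon$ and $R_\varepsilon^*$ map $L^{d+1}$ boundedly into $W^{1,d+1}$, and hence compactly into the continuous functions. Finally,
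\begin{equation}\label{pde}
(\Lambda-\varepsilon\Delta)R_\varepsilon q=\nabla q,\qquad
(\Lambda-\varepsilon\Delta)R_\varepsilon^*v=-\dv v,
\end{equation}
where the differential operators now act on~$\T$.

The following is the analogue for $R_\varepsilon$ of the maximum principle used in \cite{ENV,JNV}.

\begin{lemma}\label{l:max}
Let $q\in L^\infty(\T)$ and $v\in L^\infty(\T;\R^d)$ vanish a.e.\ outside a nonempty closed set~$\Sigma$, and let $\Phi:\R^d\to\R$ be convex. Then the continuous function
\[
W:=\Phi(R_\varepsilon q)+R_\varepsilon^*v
\]
attains its maximum at a point of~$\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $W$ is maximal at a point $x_0\notin\Sigma$. Choose an affine function $\ell\leqslant\Phi$ that equals $\Phi$ at $R_\varepsilon q(x_0)$, and put $w:=\ell(R_\varepsilon q)+R_\varepsilon^*v$. Then $w\leqslant W$ with equality at~$x_0$, so $w$ is also maximal at~$x_0$.

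By (\ref{pde}), $(\Lambda-\varepsilon\Delta)w=0$ in $\T\setminus\Sigma$. As $\Lambda-\varepsilon\Delta$ is an elliptic pseudodifferential operator, $w$ is smooth in this open set. By~(\ref{pv}),
\[
\int_{\R^d}\bigl[w(x_0)-w(x_0+y)\bigr]J(y)\,dy=\varepsilon\Delta w(x_0)\leqslant0 .
\]
The integrand is nonnegative, so $w$ is constant. Then $W\geqslant w=W(x_0)$ everywhere, and $W$ is constant as well.
\end{proof}

\section{The contact problem}\label{sec:contact}

Fix $\bar p>0$. The first lemma is standard in the theory of obstacle problems (cf.~\cite{Si}). We include a short proof for the periodic problem with prescribed load.

\begin{lemma}\label{l:exist}
For each $h\in C^2(\T)$, problem {\rm(\ref{contact})} has a unique solution with $p\in L^\infty(\T)$ and $u\in C(\T)\cap H^1(\T)$. The displacement $u$ is the least function $v\in C(\T)\cap H^1(\T)$ such that $v\geqslant h$ and $\bar p+\Lambda v\geqslant0$. Moreover, $A>0$ and
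\begin{equation}\label{slope}
Rp=\nabla u=\nabla h\quad\text{a.e.\ on \ }F .
\end{equation}
\end{lemma}

\begin{proof}
Let $M:=\bar p+\|\Lambda h\|_\infty+1$. By weak compactness in $L^2$, the Gauss functional
\[
\int_\T(p-\bar p)\,\Lambda^{-1}(p-\bar p)-2\int_\T hp
\]
has a minimizer $p$ among the functions with $0\leqslant p\leqslant M$ and $\int_\T p=\bar p$. Its potential $u_0:=\Lambda^{-1}(p-\bar p)$ belongs to $W^{1,r}$ for all finite~$r$, so it is continuous. Moving a small mass from $\{p>0\}$ to $\{p<M\}$ shows that
\[
\operatorname*{ess\,sup}_{\{p>0\}}\,(u_0-h)\leqslant c\leqslant\operatorname*{ess\,inf}_{\{p<M\}}\,(u_0-h)
\]
for some constant~$c$. Put $u:=u_0-c$. Then $p=0$ a.e.\ on $\{u>h\}$ and $p=M$ a.e.\ on $\{u<h\}$. By~(\ref{markov}),
\[
0\leqslant\int_\T(h-u)_+\Lambda(h-u)=\int_\T(h-u)_+(\Lambda h+\bar p-M)\leqslant-\int_\T(h-u)_+ .
\]
Hence $u\geqslant h$, and (\ref{contact}) holds.

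For any solution we have $\int_Fp=\bar p>0$, so $A>0$. The gradient of the Sobolev function $u-h$ vanishes a.e.\ on its zero set, which gives~(\ref{slope}). Let $v$ be as in the statement, and put $f:=u-v$. Then $f_+=0$ on $F$ and $\Lambda f\leqslant p$, so $\int_\T f_+\Lambda f\leqslant0$. By~(\ref{markov}), $f_+$ is constant and therefore zero. This proves the minimality of~$u$, and uniqueness follows.
\end{proof}

\begin{remark}\label{rem:any}
Every smooth $p\geqslant0$ with $\bar p>0$ is the pressure under a smooth indenter whose contact set is the support of~$p$. Indeed, take $u=\Lambda^{-1}(p-\bar p)$ and $h=u-w$, where $w\geqslant0$ is smooth and vanishes exactly on that support.
\end{remark}

We now write $u_h$ for the displacement, and define
\[
K:=\bigl\{h\in C^2(\T):\ u_h(0)=h(0)\bigr\},
\]
\[
\Pi(h):=\bar p+\Lambda h(0)-\int_{\R^d}(u_h-h)(y)\,J(y)\,dy\in[-\infty,\infty),\qquad h\in K .
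\]

\begin{lemma}\label{l:concave}
The set $K$ is closed and convex, and $\Pi$ is concave and upper semicontinuous on it. Both are invariant under the reflection $h\mapsto h(-\,\cdot)$. For every $h\in C^2(\T)$, a point $x$ belongs to $F$ if and only if $h(x+\cdot)\in K$, and
\begin{equation}\label{pointp}
p(x)=\Pi\bigl(h(x+\cdot)\bigr)\quad\text{for a.e.\ \ }x\in F .
\end{equation}
\end{lemma}

\begin{proof}
By uniqueness, the map $h\mapsto u_h$ commutes with translations and with the reflection. The minimality in Lemma~\ref{l:exist} gives
\[
u_{(1-t)h_0+th_1}\leqslant(1-t)u_{h_0}+tu_{h_1}\quad(0\leqslant t\leqslant1),\qquad
|u_{h_0}-u_{h_1}|\leqslant\|h_0-h_1\|_\infty .
\]
So, for each $y$, the gap $(u_h-h)(y)$ is a nonnegative, convex and continuous function of~$h$. Together with Fatou's lemma, this proves everything except~(\ref{pointp}).

Let $w:=u_h-h\in H^1(\T)$. As $t\downarrow0$, the quotient $t^{-1}(w-P_tw)$ tends to $\Lambda w$ in~$L^2$. At each $x\in F$ it tends to $-\int w(x+y)J(y)\,dy$, by (\ref{poisson}) and monotone convergence. Since $p=\bar p+\Lambda h+\Lambda w$, we obtain~(\ref{pointp}).
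\end{proof}

In the notation of (\ref{defs}) and~(\ref{bold}), the question raised in the Introduction takes the following form.

\begin{problem}\label{problem}
Is $m$ comparable to $\bar p+g_2$, with constants independent of the surface and the load? If not, which averages of the contact slope do control~$m$? Is $\mathbf m$ comparable to $\bar p+\mathbf g$ for Gaussian or more general random surfaces?
\end{problem}

\section{The pressure--slope law}\label{sec:main}

\subsection{Main results}

The first two theorems concern an arbitrary deterministic surface.

\begin{theorem}\label{th:cubic}
For every nonnegative $p\in L^3(\T)$,
\begin{equation}\label{cubic}
\frac{3d}{2d-1}\int_\T p\,|Rp|^2\ \leqslant\ \int_\T p^3-\bar p^{\,3}\ \leqslant\ (2d+1)\int_\T p\,|Rp|^2 .
\end{equation}
If $p$ is the pressure under an indenter $h\in C^2(\T)$, then {\rm(\ref{cubic})} holds with $\nabla h$ in place of $Rp$, and
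\begin{equation}\label{g3}
m^2\leqslant\bar p^{\,2}+(2d+1)\,g_3^2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{th:range}
Let $d\geqslant1$ and $0<r<\infty$.
\begin{itemize}
\item[\rm(i)] There is a constant $C=C(d,r)$ such that $m\leqslant C(\bar p+g_r)$ for all $h\in C^2(\T)$ and all $\bar p>0$ if and only if $r>2$.
\item[\rm(ii)] There is a constant $C=C(d,r)$ such that $\bar p+g_r\leqslant Cm$ for all $h\in C^2(\T)$ and all $\bar p>0$ if and only if $r<1$.
\end{itemize}
Outside these ranges the inequalities fail even for smooth indenters with arbitrarily small contact area.
\end{theorem}

The sufficiency in (i) is deduced from the following inequality.

\begin{proposition}\label{pr:riesz}
If $r>2$, then every nonnegative $p\in L^\infty(\T)$ satisfies
\begin{equation}\label{riesz}
\int_\T p^r\leqslant C(d,r)\Bigl(\bar p^{\,r}+\int_\T p\,|Rp|^{r-1}\Bigr).
\end{equation}
\end{proposition}

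A random element of $C^2(\T)$ is called {\it stationary\/} if its distribution is invariant under the translations of~$\T$. For such a surface and a fixed load $\bar p>0$, we define $\mathbf A$, $\mathbf m$ and $\mathbf g$ by~(\ref{bold}).

\begin{theorem}\label{th:random}
Let $h$ be a stationary random element of $C^2(\T)$ with a log-concave distribution. Then, for every $\bar p>0$,
\begin{equation}\label{random}
\tfrac12\bigl(\bar p^{\,2}+\mathbf g^2\bigr)\ \leqslant\ \mathbf m^2\ \leqslant\ \bar p^{\,2}+4^{2/3}(2d+1)\,\mathbf g^2 .
\end{equation}
In particular, for $d=2$,
\[
\frac{\bar p}{\sqrt{\bar p^{\,2}+13\,\mathbf g^2}}\ \leqslant\ \mathbf A\ \leqslant\
\frac{\sqrt2\,\bar p}{\sqrt{\bar p^{\,2}+\mathbf g^2}}\,.
\]
\end{theorem}

These three theorems answer Problem~\ref{problem}. Proposition~\ref{pr:intro} follows from (\ref{random}), since $\bar p=\mathbf A\mathbf m$, $2/\sqrt{13}>0.55$ and $2\sqrt2<2.83$.

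\begin{remark}
Log-concavity cannot be omitted from Theorem~\ref{th:random}. A uniformly random translate of a fixed surface is stationary and has $\mathbf m=m$ and $\mathbf g=g_2$. So, by Theorem~\ref{th:range}, neither inequality holds for all stationary surfaces, whatever the constants.
\end{remark}

For Gaussian surfaces, the lower bound on the area can also be expressed through the slope of the whole surface.

\begin{theorem}\label{th:gauss}
Let $h$ be a centred stationary Gaussian element of $C^2(\T)$, and let $\sigma^2:=\E|\nabla h(0)|^2$. Then, for every $\bar p>0$,
\begin{equation}\label{gauss}
\E\int_\T p^3\leqslant\bar p^{\,3}+(2d+1)\,\bar p\,\sigma^2,\qquad
\mathbf A\geqslant\frac{\bar p}{\sqrt{\bar p^{\,2}+(2d+1)\sigma^2}}\,.
\end{equation}
\end{theorem}

The inequalities for the Riesz transform carry over to $\R^d$, where they apply to an isolated punch.

\begin{corollary}\label{cor:Rd}
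Let $r>2$. For nonnegative $f$ in $L^3(\R^d)$ and in $L^r(\R^d)$, respectively,
\[
\frac{3d}{2d-1}\int f|\mathcal Rf|^2\leqslant\int f^3\leqslant(2d+1)\int f|\mathcal Rf|^2,\qquad
\int f^r\leqslant C(d,r)\int f|\mathcal Rf|^{r-1}.
\]
\end{corollary}

\begin{proof}
By density we may assume that $f\in C_c^\infty$. Apply (\ref{cubic}) and (\ref{riesz}) to the function $p_\eta$ of Lemma~\ref{l:scale}, divide by $\eta^d$, and let $\eta\to0$. The terms containing $\bar p_\eta=O(\eta^d)$ tend to zero.
\end{proof}

\subsection{Examples}

\begin{example}
In Hertzian contact ($d=2$), the pressure is $f=(1-|x|^2)_+^{1/2}$ up to scaling, and $|\mathcal Rf|=\pi|x|/4$ on the unit disc (see~\cite{J}). Hence
\[
\int f^3\Big/\int f|\mathcal Rf|^2=24/\pi^2=2.43\ldots
\]
For a periodic pressure depending on one variable, the corresponding ratio in (\ref{intro:cubic}) is exactly~$3$, by (\ref{cubic}) with $d=1$. So the best lower and upper constants in (\ref{intro:cubic}) lie in $[2,24/\pi^2]$ and $[3,5]$, respectively.
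\end{example}

\begin{example}
If $d=2$ and $|\nabla h|\leqslant L$, then (\ref{g3}) gives $A\geqslant\bar p\,(\bar p^{\,2}+5L^2)^{-1/2}$. Thus a bound on the slope alone forces the area to grow at least linearly with the load, regardless of the curvature or the statistics of the surface.
\end{example}

\begin{example}
Let $V:\R\times\R^d\to\R$ be convex and tend to $+\infty$ at infinity. On the real trigonometric polynomials of a given degree, the probability density proportional to $\exp\bigl(-\int_\T V(h,\nabla h)\bigr)$ defines a stationary log-concave surface. The function $V$ need be neither even nor isotropic. Theorem~\ref{th:random} applies, with constants independent of $V$ and of the degree.
\end{example}

\begin{example}
In Persson's model~\cite{P}, the pressure is distributed as a Brownian motion started at~$\bar p$, absorbed at~$0$, and observed at time~$\sigma^2$. Its third moment is $\bar p^{\,3}+3\bar p\sigma^2$. By~(\ref{gauss}), this prediction is a rigorous upper bound for every Gaussian line contact. For $d=2$ and $\bar p/\sigma\to0$, the lower bound in (\ref{gauss}) is asymptotically $\sqrt{\pi/10}=0.56\ldots$ times Persson's area $\operatorname{erf}\bigl(\bar p/(\sqrt2\sigma)\bigr)$.
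\end{example}

\section{Proof of Theorem~\ref{th:cubic}}\label{proof:cubic}

All terms of (\ref{cubic}) are continuous on $L^3(\T)$. After replacing $p$ by $P_\delta p$ and letting $\delta\to0$, we may therefore assume that $p$ is smooth. Write
\[
I:=\int_\T p\,|Rp|^2,\qquad Q:=\int_\T p^3-\bar p^{\,3}.
\]
Multiply the two inequalities (\ref{pointwise}) by $tP$ and by $t^2$, respectively, and integrate. By Lemma~\ref{l:ident}, this gives
\[
X\geqslant\frac{d+1}{d}\,Y=\frac{d+1}{6d}\,Q,\qquad I=X+Z\geqslant\frac Xd .
\]
The same lemma shows that $Q=I+2X$. Hence
\[
I+\frac{d+1}{3d}\,Q\ \leqslant\ Q\ \leqslant\ (2d+1)I,
\]
which is~(\ref{cubic}).

Now let $p$ be a contact pressure. It vanishes a.e.\ outside~$F$, so $I=\int_Fp|\nabla h|^2$ by~(\ref{slope}). Put $b:=(A^{-1}\int_Fp^3)^{1/3}$. H\"older's inequality gives $m\leqslant b$ and $I\leqslant Ab\,g_3^2$. Also, $\bar p^{\,3}=Am\,\bar p^{\,2}\leqslant Ab\,\bar p^{\,2}$. Thus
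\[
Ab^3\leqslant Ab\,\bar p^{\,2}+(2d+1)Ab\,g_3^2,
\]
and (\ref{g3}) follows.\hfill$\square$

\section{Proof of Proposition~\ref{pr:riesz}}\label{proof:riesz}

Put $s:=r/2$, so that $1<s<r-1$, and let $\theta:=s^{-2}\in(0,1)$. Constants denoted by $C$ depend only on $d$ and~$r$. For $\lambda>0$ define
\[
D(\lambda):=\int_\T p\,\bigl(|Rp|-\lambda\bigr)_+^s,\qquad M(\lambda):=\int_{\{p>\lambda\}}p^{s+1}.
\]

\begin{lemma}\label{l:distr}
For every $\lambda>0$,
\begin{equation}\label{distr}
\bigl|\{|Rp|>4\lambda\}\bigr|\leqslant C\lambda^{-s-1}\bigl[D(\lambda)+M(\lambda)^\theta D(\lambda)^{1-\theta}\bigr].
\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi(\xi):=(|\xi|-\lambda)_+^s$ is convex and of class $C^1$ on $\R^d$, and $|\nabla\Phi|=s\Phi^{1-1/s}$. Fix $\varepsilon>0$ and consider
\[
\mathcal E(q):=\int_\T q\,\Phi(R_\varepsilon q)+\lambda^s\int_\T(p-q),\qquad 0\leqslant q\leqslant p .
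\]
The admissible set is weakly compact in $L^{d+1}$. By Section~\ref{sec:max}, $R_\varepsilon$ turns weakly convergent sequences into uniformly convergent ones. Hence $\mathcal E$ has a minimizer~$q$. Put
\[
\zeta:=R_\varepsilon q,\qquad G:=q\,\Phi(\zeta),\qquad v:=q\,\nabla\Phi(\zeta),\qquad
D_\varepsilon:=\mathcal E(p)=\int_\T p\,\Phi(R_\varepsilon p).
\]
From $\mathcal E(q)\leqslant\mathcal E(p)$ we get
\begin{equation}\label{small}
\int_\T G\leqslant D_\varepsilon,\qquad \|p-q\|_1\leqslant\lambda^{-s}D_\varepsilon .
\end{equation}

For a Borel set $B$ and $0\leqslant t\leqslant1$, the function $(1-t1_B)q$ is admissible. Differentiating $\mathcal E$ along this path at $t=0$ gives
\[
\int_Bq\,(W-\lambda^s)\leqslant0,\qquad\text{where \ }W:=\Phi(\zeta)+R_\varepsilon^*v .
\]
So $W\leqslant\lambda^s$ a.e.\ on $\{q>0\}$, and by continuity on the whole support of the measure $q\,dx$. Lemma~\ref{l:max} now shows that $W\leqslant\lambda^s$ on~$\T$.\footnote{If $q=0$ a.e., then $W=0$ and this is trivial.} Where $|\zeta|>3\lambda$ we have $\Phi(\zeta)>2\lambda^s$. Consequently,
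\begin{equation}\label{incl}
\{|R_\varepsilon p|>4\lambda\}\subset\{|R_\varepsilon(p-q)|>\lambda\}\cup\{|R_\varepsilon^*v|>\lambda^s\}.
\end{equation}

By the weak type estimate and (\ref{small}), the first set on the right has measure at most $C\lambda^{-s-1}D_\varepsilon$. For the second one, note that $q\leqslant p$ implies
\[
|v|=s\,q^{1/s}G^{1-1/s}\leqslant s\,p^{1/s}G^{1-1/s}.
\]
Split $v=v_1+v_2$, where $v_1:=v1_{\{p\leqslant\lambda\}}$. By (\ref{small}) and H\"older's inequality,
\[
\int_\T|v_1|^{s/(s-1)}\leqslant C\lambda^{1/(s-1)}D_\varepsilon,
\]
\[
\int_\T|v_2|^{(s+1)/s}\leqslant C\int_{\{p>\lambda\}}p^{(s+1)\theta}G^{1-\theta}
\leqslant CM(\lambda)^\theta D_\varepsilon^{1-\theta}.
\]
The operator $R_\varepsilon^*$ is bounded on $L^{s/(s-1)}$ and on $L^{(s+1)/s}$, uniformly in~$\varepsilon$. Chebyshev's inequality therefore gives
\begin{align*}
\bigl|\{|R_\varepsilon^*v_1|>\lambda^s/2\}\bigr|&\leqslant C\lambda^{(1-s^2)/(s-1)}D_\varepsilon=C\lambda^{-s-1}D_\varepsilon,\\
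\bigl|\{|R_\varepsilon^*v_2|>\lambda^s/2\}\bigr|&\leqslant C\lambda^{-s-1}M(\lambda)^\theta D_\varepsilon^{1-\theta}.
\end{align*}
By (\ref{incl}), this proves (\ref{distr}) with $R_\varepsilon p$ and $D_\varepsilon$ in place of $Rp$ and~$D(\lambda)$. As $\varepsilon\to0$, we have $R_\varepsilon p\to Rp$ in $L^s$, and so $D_\varepsilon\to D(\lambda)$. Fatou's lemma along an a.e.\ convergent subsequence completes the proof.
\end{proof}

Let $I_r:=\int_\T p|Rp|^{r-1}$. Since $r-s-1>0$, Fubini's theorem gives
\[
\int_0^\infty\lambda^{r-s-2}D(\lambda)\,d\lambda\leqslant CI_r,\qquad
\int_0^\infty\lambda^{r-s-2}M(\lambda)\,d\lambda\leqslant C\|p\|_r^r .
\]
Multiply (\ref{distr}) by $\lambda^{r-1}$, integrate, and apply H\"older's inequality for the measure $\lambda^{r-s-2}d\lambda$. The result is
\[
\|Rp\|_r^r\leqslant C\bigl(I_r+\|p\|_r^{r\theta}I_r^{1-\theta}\bigr).
\]
On the other hand, $p=\bar p+R^*Rp$, so $\|p\|_r\leqslant\bar p+C\|Rp\|_r$. Therefore
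\[
\|p\|_r^r\leqslant C\bigl(\bar p^{\,r}+I_r+\|p\|_r^{r\theta}I_r^{1-\theta}\bigr).
\]
As $\|p\|_r<\infty$ and $\theta<1$, Young's inequality yields~(\ref{riesz}).\hfill$\square$

\section{Proof of Theorem~\ref{th:range}}\label{proof:range}

\subsection{Sufficiency}

Let $r>2$. By (\ref{slope}) and H\"older's inequality,
\[
\int_\T p\,|Rp|^{r-1}=\int_Fp\,|\nabla h|^{r-1}\leqslant\|p\|_r\,(Ag_r^r)^{1-1/r}.
\]
Proposition~\ref{pr:riesz} and Young's inequality give $\|p\|_r^r\leqslant C_1(\bar p^{\,r}+Ag_r^r)$, where $C_1=C_1(d,r)$. Since $\|p\|_r^r\geqslant Am^r$ and $\bar p=Am$, we get
\[
m^r\leqslant C_1\bigl(A^{r-1}m^r+g_r^r\bigr).
\]
If $C_1A^{r-1}\leqslant\frac12$, then $m^r\leqslant2C_1g_r^r$. Otherwise $m=\bar p/A\leqslant(2C_1)^{1/(r-1)}\bar p$. This proves the inequality in~(i).

Let $r<1$. By (\ref{slope}) and Lemma~\ref{l:CZ},
\[
A^{-1}\bigl|\{x\in F:\ |\nabla h(x)|>\lambda\}\bigr|\leqslant\min\bigl(1,\,C_d\,m/\lambda\bigr).
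\]
Integrating against $r\lambda^{r-1}d\lambda$ gives $g_r^r\leqslant(C_dm)^r/(1-r)$. As $\bar p\leqslant m$, this proves the inequality in~(ii).

\subsection{Necessity}

A solution of (\ref{contact}) for $d=1$ gives a solution in any dimension, independent of the other variables, with the same $A$, $m$ and~$g_r$. So we may take $d=1$. In this case
\[
\mathcal Rf(x)=-\frac1\pi\,{\rm p.v.}\int_\R\frac{f(y)}{x-y}\,dy .
\]

Let $f\in C_c^\infty(\R)$ be nonnegative, and let its support be a nondegenerate interval~$\Sigma$. By Remark~\ref{rem:any}, the function $p_\eta$ of Lemma~\ref{l:scale} is the pressure under a smooth indenter with contact set~$\eta\Sigma$. As $\eta\to0$, we have $\bar p/m=A\to0$ and, by that lemma,
\[
\frac{g_r}{m}\ \longrightarrow\ \gamma_r(f):=
\Bigl(\frac1{|\Sigma|}\int_\Sigma|\mathcal Rf|^r\Bigr)^{1/r}\Big/\Bigl(\frac1{|\Sigma|}\int_\Sigma f\Bigr).
\]
Since $\gamma_r(f)$ is nondecreasing in~$r$, it suffices to show that $\inf_f\gamma_2(f)=0$ and $\sup_f\gamma_1(f)=\infty$.

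For the first claim we superpose flat punches of different widths. For $0<\tau<1$, the arcsine density
\[
\omega_\tau(x):=\pi^{-1}(1-\tau-x^2)^{-1/2}\,1_{\{x^2<1-\tau\}}
\]
has mass one. As is well known, $\mathcal R\omega_\tau=0$ where $x^2<1-\tau$, and $|\mathcal R\omega_\tau(x)|=\pi^{-1}(x^2-1+\tau)^{-1/2}$ where $x^2>1-\tau$. Given a small $\delta>0$, choose a smooth function $\rho$ with support $[\delta,\frac12]$ such that $0\leqslant\rho(\tau)\leqslant1/\tau$ there and $\rho(\tau)=1/\tau$ on $[2\delta,\frac14]$. Put
\[
f:=\int\omega_\tau\,\rho(\tau)\,d\tau,
\]
the integral converging in $L^{3/2}(\R)$. As a function of $y=1-x^2$, $f$ is the convolution of $\rho$ with $\pi^{-1}y^{-1/2}1_{\{y>0\}}$. Hence $f$ is smooth, its support is $\Sigma=\{x^2\leqslant1-\delta\}$, and $\int f=\int\rho\geqslant\log\frac1{8\delta}$. For $x\in\Sigma$,
\[
|\mathcal Rf(x)|\leqslant\frac1\pi\int_y^\infty\frac{d\tau}{\tau\sqrt{\tau-y}}=\frac1{\sqrt y},
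\]
so that
\[
\int_\Sigma|\mathcal Rf|^2\leqslant\int_\Sigma\frac{dx}{1-x^2}\leqslant\log\frac4\delta .
\]
Thus $\gamma_2(f)=O\bigl((\log\frac1\delta)^{-1/2}\bigr)$, which tends to zero with~$\delta$.

For the second claim, fix a smooth probability density $f_1$ with support $[-1,1]$. Put $f_\delta(x):=\delta^{-1}f_1(x/\delta)$ and $f:=f_1+f_\delta$. Then $\Sigma=[-1,1]$ and $\int f=2$. The function $\mathcal Rf_1$ is bounded, while $|\mathcal Rf_\delta(x)|\geqslant(2\pi|x|)^{-1}$ for $|x|>\delta$. Hence $\gamma_1(f)\to\infty$ as $\delta\to0$.\hfill$\square$

\section{Proof of Theorem~\ref{th:random}}\label{proof:random}

Let $\xi(h):=\nabla h(0)$. By Lemma~\ref{l:concave}, Fubini's theorem and stationarity,
\begin{equation}\label{palm}
\E\int_F\Psi(p,\nabla h)\,dx=\E\bigl[1_K(h)\,\Psi\bigl(\Pi(h),\xi(h)\bigr)\bigr]
\end{equation}
for every Borel function $\Psi\geqslant0$ on $[-\infty,\infty)\times\R^d$. In particular, $\PP(h\in K)=\mathbf A>0$, and $\Pi\geqslant0$ almost surely on~$K$.

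Let $\nu$ be the distribution of $h$ conditioned on~$K$. It is log-concave, because $K$ is closed and convex. By~(\ref{palm}), $\E_\nu\Pi=\mathbf m$ and $\E_\nu|\xi|^2=\mathbf g^2$. Since $\Pi$ is concave and $\xi$ is linear, Lemma~\ref{l:mom} gives
\begin{equation}\label{moments}
\E_\nu\Pi^2\leqslant2\mathbf m^2,\qquad
b:=(\E_\nu\Pi^3)^{1/3}<\infty,\qquad
\E_\nu|\xi|^3\leqslant4\mathbf g^3<\infty .
\end{equation}

From (\ref{slope}), (\ref{planch}), (\ref{palm}) and (\ref{moments}) we obtain
\[
\mathbf A\mathbf g^2\leqslant\E\int_\T|\nabla u|^2=\mathbf A\,\E_\nu\Pi^2-\bar p^{\,2}
\leqslant\mathbf A\bigl(2\mathbf m^2-\bar p^{\,2}\bigr).
\]
This is the first inequality in~(\ref{random}).

For the second one, take expectations in the right-hand inequality of~(\ref{cubic}). By (\ref{palm}), H\"older's inequality and~(\ref{moments}),
\[
\mathbf Ab^3-\bar p^{\,3}\leqslant(2d+1)\,\mathbf A\,\E_\nu\bigl[\Pi|\xi|^2\bigr]
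\leqslant4^{2/3}(2d+1)\,\mathbf Ab\,\mathbf g^2 .
\]
We have $\mathbf m\leqslant b$, and hence $\bar p^{\,3}=\mathbf A\mathbf m\,\bar p^{\,2}\leqslant\mathbf Ab\,\bar p^{\,2}$. Dividing by $\mathbf Ab$, we conclude that
\[
\mathbf m^2\leqslant b^2\leqslant\bar p^{\,2}+4^{2/3}(2d+1)\,\mathbf g^2 .
\]
The statement for $d=2$ follows because $5\cdot4^{2/3}<13$.\hfill$\square$

\section{Proof of Theorem~\ref{th:gauss}}\label{proof:gauss}

We first show that weighting by the pressure cannot increase the mean square slope of a Gaussian surface.

\begin{lemma}\label{l:gauss}
Under the hypotheses of Theorem~{\rm\ref{th:gauss}},
\[
\E\int_\T p\,|\nabla h|^2\leqslant\bar p\,\sigma^2 .
\]
\end{lemma}

\begin{proof}
Fix $j$ such that $\sigma_j^2:=\E\xi_j^2>0$, where $\xi_j=\partial_jh(0)$. The other coordinates contribute nothing, by~(\ref{palm}). Write
\[
h=h_0+\xi_j\phi,\qquad \phi:=\sigma_j^{-2}\,\E[\xi_jh]\in C^2(\T).
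\]
Then $h_0$ is Gaussian and independent of~$\xi_j$. The covariance of $h$ is even, so the reflection $h\mapsto h(-\,\cdot)$ preserves the distribution of~$h$. It changes the sign of~$\xi_j$. Hence it takes $\phi$ to $-\phi$ and preserves the distribution of~$h_0$.

For $\tau>0$, the set $K_\tau:=\{h\in K:\ \Pi(h)\geqslant\tau\}$ is closed, convex and invariant under the reflection, by Lemma~\ref{l:concave}. The function
\[
w_\tau(t):=\PP(h_0+t\phi\in K_\tau),\qquad t\in\R,
\]
is therefore even. It is also log-concave, because the distribution of $h_0$ is. So $w_\tau$ is a nonincreasing function of~$t^2$, and Chebyshev's association inequality gives $\E[w_\tau(\xi_j)\xi_j^2]\leqslant\sigma_j^2\,\E w_\tau(\xi_j)$. By independence, this means that
\[
\E\bigl[1_{K_\tau}(h)\,\xi_j^2\bigr]\leqslant\sigma_j^2\,\PP(h\in K_\tau).
\]
Integrating over $\tau>0$ and using (\ref{palm}), we get $\E\int_\T p\,(\partial_jh)^2\leqslant\bar p\,\sigma_j^2$. It remains to sum over~$j$.
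\end{proof}

The first inequality in (\ref{gauss}) follows from Theorem~\ref{th:cubic} and Lemma~\ref{l:gauss}. By (\ref{palm}) and Jensen's inequality,
\[
\E\int_\T p^3\geqslant\mathbf A\mathbf m^3=\bar p\,\mathbf m^2 .
\]
Hence $\mathbf m^2\leqslant\bar p^{\,2}+(2d+1)\sigma^2$, which is the second inequality in~(\ref{gauss}).\hfill$\square$

\end{document}
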